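\documentclass[10pt]{article}
\usepackage[margin=2.54cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{\large\bf On entropy power inequalities for three qudits and a conjecture of Ozols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entropy of a qudit obtained by coherently permuting three independent qudits and discarding two of them.
Ozols [arXiv:1508.00860] introduced a family of such operations and conjectured that they obey the entropy power inequality proved for two inputs by Audenaert, Datta, and Ozols.
We prove this conjecture in every dimension, by showing that the output spectrum is majorized by a weighted average of the input spectra.
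More generally, we determine all unitary linear combinations of the six permutations for which such an inequality holds: they are exactly those that output a fixed mixture of the inputs whenever the inputs commute.
The result covers every circuit of exchange gates on three qudits and every rotation-invariant unitary on three qubits.
The proof reduces the spectral bound, for any number of inputs, to a condition on their supports.
Finally, we show that the statement about qubits fails for four inputs and that the characterization fails for five.
\end{abstract}

\section{Introduction}

Combining independent sources tends to increase their entropy, and entropy power inequalities say by how much.
For independent real random variables, the inequality of Shannon and Stam~\cite{shannon,stam} can be written as $h(\sum_k\sqrt{w_k}X_k)\geq\sum_kw_kh(X_k)$, where $w$ is a probability vector.
It has a quantum counterpart for bosonic modes meeting at a beam splitter~\cite{ks}, and more generally in a linear interferometer with any number of input ports~\cite{dmlg}.
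The weight $w_k$ is then the probability that a photon entering port $k$ reaches the observed output.

For $d$-level systems, or qudits, Audenaert, Datta, and Ozols~\cite{ado} replaced the beam splitter by the partial swap $\cos\theta\,\id+i\sin\theta\,S_{12}$, where $S_{12}$ exchanges two qudits.
They showed that the spectrum of the first output is majorized by the average of the input spectra with weights $\cos^2\theta$ and $\sin^2\theta$.
This gives an entropy power inequality for every symmetric concave function of the spectrum.
Carlen, Lieb, and Loss~\cite{cll} later found a shorter proof.

The natural next question is what happens with more inputs.
Ozols~\cite{ozols} constructed a three-input operation from unitary linear combinations of permutations.
It is specified by $q\in\mathbb C^3$ with $\sum_k|q_k|^2=\sum_kq_k=1$, and maps states $\rho_1,\rho_2,\rho_3$ to
\begin{align}
\label{eq:ozols}
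\omega=\sum_k|q_k|^2\rho_k+\sum_{j<k}\Big(i\Im(q_j\bar q_k)\,[\rho_j,\rho_k]+\Re(q_j\bar q_k)\,(\rho_j\rho_l\rho_k+\rho_k\rho_l\rho_j)\Big)\,,
\end{align}
where $l$ is the index different from $j$ and $k$.
He conjectured that
\begin{align}
\label{eq:conj}
f(\omega)\geq\sum_k|q_k|^2f(\rho_k)
\end{align}
whenever $f$ is a symmetric concave function of the spectrum.
The operations obtained by nesting two partial swaps satisfy \eqref{eq:conj} by~\cite{ado}, but they form a set of measure zero in the family.
We know of no earlier proof of the general case.

In \S\ref{sec:main} we characterize the unitary combinations of three-qudit permutations that obey an entropy power inequality (Theorem~\ref{thm:main}).
It turns out that the inequality for the von Neumann entropy, tested only on commuting inputs, already implies the majorization relation for all inputs.
The main step is Proposition~\ref{prop:support}, which removes the eigenvalues from the problem.
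It shows that we need only bound the probability of finding the output in a subspace, given that some of the inputs are orthogonal to that subspace.

In \S\ref{sec:apps} we deduce the conjecture (Corollary~\ref{cor:ozols}), along with bounds for arbitrary exchange dynamics on three qudits and for all rotation-invariant unitaries on three qubits.
As for interferometers, the weights are the transition probabilities of a single excitation.
Finally, \S\ref{sec:more} extends the bound to tree networks with any number of inputs, and shows by example that the general statements for three inputs do not carry over.

\section{Mathematical setup}

All states are density operators on $\mathbb C^d$ with $d$ finite, and $H(\rho)=-\tr[\rho\log\rho]$.
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $P^\perp=\id-P$ for a projector $P$.

Let $\lambda(\rho)$ be the vector of eigenvalues of $\rho$ in decreasing order, and $t_m(\rho)$ the sum of its first $m$ entries.
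Ky Fan's maximum principle~\cite{fan} states that
\begin{align}
\label{eq:fan}
t_m(\rho)=\max\{\tr[P\rho]:P\text{ a projector of rank at most }m\}\,.
\end{align}
For a probability vector $w$, the majorization relation $\lambda(\omega)\prec\sum_kw_k\lambda(\rho_k)$ means that
\begin{align}
\label{eq:maj}
t_m(\omega)\leq\sum_kw_k\,t_m(\rho_k)\qquad\text{for }m=1,\dots,d\,.
\end{align}
In this case $\lambda(\omega)$ is a convex combination of permutations of $\sum_kw_k\lambda(\rho_k)$~\cite[Chapter II]{bhatia}.
Hence, for any symmetric concave function $f$ on probability vectors, and with $f(\rho):=f(\lambda(\rho))$, we have
\begin{align}
\label{eq:epi}
f(\omega)\geq f\Big(\sum_kw_k\lambda(\rho_k)\Big)\geq\sum_kw_kf(\rho_k)\,.
\end{align}

We shall need to split off the part of a state that avoids a given subspace.

\begin{lemma}
\label{lem:split}
For any state $\rho$ and any projector $P$ of rank at most $m$, there are positive semidefinite operators $\rho'$ and $\rho''$ such that
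\begin{align}
\rho=\rho'+\rho''\,,\qquad P\rho''=0\,,\qquad\tr\rho'\leq t_m(\rho)\,.
\end{align}
\end{lemma}
\begin{proof}
Let $Q$ project onto the range of $\sqrt\rho\,P$, and set $\rho'=\sqrt\rho\,Q\sqrt\rho$ and $\rho''=\sqrt\rho\,Q^\perp\sqrt\rho$.
Since $Q^\perp\sqrt\rho\,P=0$, we have $\rho''P=P\rho''=0$.
The rank of $Q$ is at most $m$, so $\tr\rho'=\tr[Q\rho]\leq t_m(\rho)$ by \eqref{eq:fan}.
\end{proof}

This decomposition is standard: $\rho''$ is the shorted operator of $\rho$ to the kernel of $P$~\cite{anderson}.
It can be realized by a two-outcome measurement on a purifying system.

Next we describe the operations.
Call a unitary $U$ on $(\mathbb C^d)^{\otimes n}$ \emph{invariant} if it commutes with $V^{\otimes n}$ for every unitary $V$ on $\mathbb C^d$.
By Schur--Weyl duality, this is the same as being a linear combination of permutations of the tensor factors.
Its output is
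\begin{align}
\Phi_U(\rho_1,\dots,\rho_n):=\tr_{2\cdots n}\big[U(\rho_1\otimes\cdots\otimes\rho_n)U^\dagger\big]\,.
\end{align}
Permutations commute with $\rho^{\otimes n}$, and therefore
\begin{align}
\label{eq:fixed}
\Phi_U(\rho,\dots,\rho)=\rho\,.
\end{align}

For $n=3$ we take indices modulo 3, and for $j\neq k$ the letter $l$ always denotes the third index.
Let $S_{jk}$ exchange factors $j$ and $k$, let $\Pi_\pm=\frac12(\id\pm S_{23})$, and let $C_k\ket{x_1x_2x_3}=\ket{x_kx_{k+1}x_{k+2}}$ be the cyclic shift that brings input $k$ to the first position.
The six permutations are the $C_k$ and the $S_{23}C_k$, so any linear combination of them has the form
\begin{align}
\label{eq:U}
U=\sum_{k=1}^3v_kC_k\,,\qquad v_k=\alpha_k\Pi_++\beta_k\Pi_-\,.
\end{align}
For $d\geq3$ the permutations are linearly independent, and $\alpha,\beta\in\mathbb C^3$ are unique.
Note that $v_k^\dagger v_j=\mu_{jk}\id+\nu_{jk}S_{23}$, where $\mu$ and $\nu$ are the Hermitian matrices
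\begin{align}
\label{eq:munu}
\mu_{jk}=\tfrac12(\alpha_j\bar\alpha_k+\beta_j\bar\beta_k)\,,\qquad
\nu_{jk}=\tfrac12(\alpha_j\bar\alpha_k-\beta_j\bar\beta_k)\,.
\end{align}
The following is the computation of~\cite{ozols}, in coordinates suited to our purposes.

\begin{lemma}
\label{lem:formula}
The operator \eqref{eq:U} is unitary if
\begin{align}
\label{eq:unitary}
\sum_k\mu_{kk}=1\,,\qquad\sum_k\mu_{k,k+1}=0\,,\qquad\nu_{ll}+2\Re\nu_{jk}=0\quad\text{for }j\neq k\,,
\end{align}
and for $d\geq3$ these conditions are also necessary.
Its output is
\begin{align}
\label{eq:output}
\Phi_U(\rho_1,\rho_2,\rho_3)=\sum_k\big(\mu_{kk}+\nu_{kk}\tr[\rho_{k+1}\rho_{k+2}]\big)\rho_k+\sum_{j\neq k}\rho_j\big(\nu_{jk}\id+\mu_{jk}\rho_l\big)\rho_k\,,
\end{align}
where the last sum is over ordered pairs.
\end{lemma}
\begin{proof}
We have $U^\dagger U=\sum_{j,k}C_k^\dagger(\mu_{jk}\id+\nu_{jk}S_{23})C_j$.
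The product $C_k^\dagger C_j$ is the identity for $k=j$, one of the two 3-cycles for $k=j+1$, and the other for $k=j-1$.
The product $C_k^\dagger S_{23}C_j$ is the odd permutation taking position $j$ to position $k$.
It equals $S_{jk}$ for $j\neq k$, and $S_{k+1,k+2}$ for $j=k$.
Collecting the coefficient of each permutation gives \eqref{eq:unitary}.

Now put $R=\rho_1\otimes\rho_2\otimes\rho_3$.
Since the $v_k$ act only on the discarded factors, the output equals
$\sum_{j,k}\tr_{23}[(\mu_{jk}\id+\nu_{jk}S_{23})C_jRC_k^\dagger]$.
The terms with $j=k$ give the first sum in \eqref{eq:output}.
For $(j,k)=(1,2)$, use $C_1=\id$ and $C_2^\dagger\ket{yab}=\ket{bya}$ to find
\begin{subequations}
\begin{align}
\bra x\tr_{23}[RC_2^\dagger]\ket y&=\sum_{a,b}\bra x\rho_1\ket b\bra a\rho_2\ket y\bra b\rho_3\ket a=\bra x\rho_1\rho_3\rho_2\ket y\,,\\
\bra x\tr_{23}[S_{23}RC_2^\dagger]\ket y&=\sum_{a,b}\bra x\rho_1\ket b\bra b\rho_2\ket y\bra a\rho_3\ket a=\bra x\rho_1\rho_2\ket y\,.
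\end{align}
\end{subequations}
The other pairs follow by cyclic relabelling and by taking adjoints.
\end{proof}

The coefficients $\alpha_k$ have a direct meaning.
Let $\ket{e_1}=\ket{100}$, $\ket{e_2}=\ket{010}$, and $\ket{e_3}=\ket{001}$.
The first factor of $C_j\ket{e_k}$ is $\ket1$ only when $j=k$, and then the other two are in the symmetric state $\ket{00}$. Thus
\begin{align}
\label{eq:amp}
\alpha_k=\bra{e_1}U\ket{e_k}\,.
\end{align}

\section{Bounds on the output spectrum}
\label{sec:main}

We can now say exactly which invariant unitaries on three qudits obey an entropy power inequality.
Qubits are treated in \S\ref{sec:qubits}.

\begin{theorem}
\label{thm:main}
Let $d\geq3$, let $U$ be a unitary of the form \eqref{eq:U}, and let $w$ be a probability vector.
Writing $\omega=\Phi_U(\rho_1,\rho_2,\rho_3)$, the following are equivalent:
\begin{itemize}
\item[(a)] $|\alpha_k|^2=|\beta_k|^2=w_k$ for $k=1,2,3$;
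\item[(b)] $\lambda(\omega)\prec\sum_kw_k\lambda(\rho_k)$ for all states $\rho_1,\rho_2,\rho_3$;
\item[(c)] $\omega=\sum_kw_k\rho_k$ for all commuting states $\rho_1,\rho_2,\rho_3$;
\item[(d)] $H(\omega)\geq\sum_kw_kH(\rho_k)$ for all commuting states $\rho_1,\rho_2,\rho_3$.
\end{itemize}
\end{theorem}

Both (b) and (c) imply (d), by \eqref{eq:epi} and by concavity of the entropy, respectively.
The substance of the theorem is the spectral bound (a)$\Rightarrow$(b), which we prove first.
We then show that (a) implies (c), and close the argument with the converse (d)$\Rightarrow$(a).

\subsection{Proof of the spectral bound}

The proof rests on the following reduction, which applies to any number of inputs and assumes no symmetry.

\begin{prop}
\label{prop:support}
Let $\Phi$ map $n$ states on $\mathbb C^d$ to one state on $\mathbb C^d$ and be affine in each argument, and let $w$ be a probability vector.
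Suppose that for every projector $P$ and every $A\subseteq\{1,\dots,n\}$,
\begin{align}
\label{eq:support}
\tr[P\,\Phi(\sigma_1,\dots,\sigma_n)]\leq\sum_{k\in A}w_k\qquad\text{whenever }P\sigma_k=0\text{ for all }k\notin A\,.
\end{align}
Then $\lambda(\Phi(\rho_1,\dots,\rho_n))\prec\sum_kw_k\lambda(\rho_k)$ for all states $\rho_1,\dots,\rho_n$.
\end{prop}
\begin{proof}
Let $P$ have rank at most $m$, and apply Lemma~\ref{lem:split} to each input.
After normalizing the two parts, we have
\begin{align}
\rho_k=p_k\sigma_k'+(1-p_k)\sigma_k''\,,\qquad P\sigma_k''=0\,,\qquad 0\leq p_k\leq t_m(\rho_k)\,,
\end{align}
where a part of weight zero is omitted.
Choose a random set $A$ by including each $k$ independently with probability $p_k$.
Let $\sigma_k^A$ be $\sigma_k'$ for $k\in A$ and $\sigma_k''$ otherwise.
As $\Phi$ is affine in each argument, $\Phi(\rho_1,\dots,\rho_n)=\mathbb E_A\,\Phi(\sigma_1^A,\dots,\sigma_n^A)$.
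Each term on the right is covered by \eqref{eq:support}, so
\begin{align}
\tr[P\,\Phi(\rho_1,\dots,\rho_n)]\leq\mathbb E_A\sum_{k\in A}w_k=\sum_kw_kp_k\leq\sum_kw_k\,t_m(\rho_k)\,.
\end{align}
Maximizing over $P$ gives \eqref{eq:maj}.
\end{proof}

Now assume (a).
Then $\mu_{kk}=w_k$ and $\nu_{kk}=0$, and the last condition in \eqref{eq:unitary} gives
\begin{align}
\label{eq:imag}
\Re\nu_{jk}=0\qquad\text{for }j\neq k\,.
\end{align}
It remains to verify \eqref{eq:support} for $\Phi_U$.
Fix $P$, $A$, and states $\sigma_k$ with $P\sigma_k=0$ for $k\notin A$.
Write $\omega=\Phi_U(\sigma_1,\sigma_2,\sigma_3)$ and $r_k=\tr[P\sigma_k]$.
By cyclicity of the trace, a term of \eqref{eq:output} contributes to $\tr[P\omega]$ only if its first and last factors both have indices in $A$. Hence
\begin{align}
\label{eq:restricted}
\tr[P\omega]=\sum_{k\in A}w_kr_k+\sum_{\substack{j,k\in A\\ j<k}}2\Re\tr\big[P\sigma_j(\nu_{jk}\id+\mu_{jk}\sigma_l)\sigma_k\big]\,.
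\end{align}
For $|A|\leq1$ the second sum is empty, and \eqref{eq:support} follows from $r_k\leq1$.
For $|A|=3$ the claim is $\tr[P\omega]\leq1$, which holds because $\omega$ is a state.

This leaves $A=\{j,k\}$, for which $\sigma_l=P^\perp\sigma_lP^\perp$.
The operator $N=\nu_{jk}\id+\mu_{jk}\sigma_l$ therefore equals $\nu_{jk}P+P^\perp NP^\perp$.
In terms of the off-diagonal blocks $B_j=P\sigma_jP^\perp$ and $B_k=P\sigma_kP^\perp$, we obtain
\begin{align}
\label{eq:cross}
\tr[P\sigma_jN\sigma_k]=\nu_{jk}\tr[P\sigma_jP\sigma_k]+\tr[B_jNB_k^\dagger]\,.
\end{align}
The trace in the first term is real, so by \eqref{eq:imag} that term has no real part.

To bound the second term, observe that $N$ is normal and that its eigenvalues lie on the segment from $\nu_{jk}$ to $\nu_{jk}+\mu_{jk}=\alpha_j\bar\alpha_k$.
By (a) and \eqref{eq:munu}, both endpoints have modulus at most $\sqrt{w_jw_k}$.
Thus $\|N\|\leq\sqrt{w_jw_k}$.
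Moreover, since $P\leq\id$ and $\sigma_j^2\leq\sigma_j$,
\begin{align}
\|B_j\|_2^2=\tr[P^\perp\sigma_jP\sigma_j]\leq\tr[P^\perp\sigma_j^2]\leq1-r_j\,,
\end{align}
and likewise for $B_k$.
Applying the Cauchy--Schwarz inequality in \eqref{eq:cross} and returning to \eqref{eq:restricted}, we find
\begin{subequations}
\begin{align}
\tr[P\omega]&\leq w_jr_j+w_kr_k+2\sqrt{w_j(1-r_j)\,w_k(1-r_k)}\\
&\leq w_jr_j+w_kr_k+w_j(1-r_j)+w_k(1-r_k)\\
&=w_j+w_k\,.
\end{align}
\end{subequations}
So \eqref{eq:support} holds for every $A$, and Proposition~\ref{prop:support} gives (b).

\subsection{Proof of the converse}

Let $U$ be any unitary of the form \eqref{eq:U}.
When the inputs commute, the products $\rho_j\rho_l\rho_k$ in \eqref{eq:output} are all equal, and their coefficients sum to zero by \eqref{eq:unitary}.
Using also $\nu_{jk}+\nu_{kj}=-\nu_{ll}$, we are left with
\begin{align}
\label{eq:commuting}
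\omega=\sum_k\mu_{kk}\rho_k+\sum_k\nu_{kk}\big(\rho_k\tr[\rho_{k+1}\rho_{k+2}]-\rho_{k+1}\rho_{k+2}\big)\,.
\end{align}
Condition (a) says precisely that $\mu_{kk}=w_k$ and $\nu_{kk}=0$, so it implies (c).

Now assume (d).
For $0<x<\frac13$ define
\begin{align}
\rho=\operatorname{diag}(x,x,1-2x,0,\dots,0)\,,\qquad\delta=\operatorname{diag}(1,1,-2,0,\dots,0)\,.
\end{align}
Since $\rho\tr[\rho^2]\neq\rho^2$, comparing \eqref{eq:commuting} with \eqref{eq:fixed} shows that $\sum_k\nu_{kk}=0$.
Let input $k$ be $\rho+\varepsilon\delta$, with $|\varepsilon|$ small, and let the other two inputs be $\rho$.
Then \eqref{eq:commuting} gives
\begin{align}
\omega=\rho+\varepsilon\mu_{kk}\delta+\varepsilon\nu_{kk}\big(\delta\tr[\rho^2]+\rho\delta-\rho\tr[\rho\delta]\big)\,.
\end{align}
Here $\tr[\rho^2]=6x^2-4x+1$ and $\tr[\rho\delta]=6x-2$, and the expression in parentheses equals $(1-x)\delta$.
Thus $\omega=\rho+\varepsilon\kappa\delta$ with $\kappa=\mu_{kk}+(1-x)\nu_{kk}$, and (d) reads
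\begin{align}
\label{eq:stationary}
H(\rho+\varepsilon\kappa\delta)\geq w_kH(\rho+\varepsilon\delta)+(1-w_k)H(\rho)\,.
\end{align}
This holds for both signs of $\varepsilon$, with equality at $\varepsilon=0$, so the two sides have the same derivative there.
The derivative of $H(\rho+\varepsilon\delta)$ at zero is $2\log\frac{1-2x}{x}\neq0$, whence $\kappa=w_k$.
As this is true for every $x\in(0,\frac13)$, we conclude that $\nu_{kk}=0$ and $\mu_{kk}=w_k$.
This is (a), and the proof of Theorem~\ref{thm:main} is complete.

\subsection{Comparison with the two-input bound}

The bound in (b) is optimal for every triple of input spectra.
Indeed, by (c), equality holds in \eqref{eq:maj} when the inputs are diagonal in a common basis with decreasing entries.

The partial swap corresponds to $\alpha=(\cos\theta,i\sin\theta,0)$ and $\beta=\bar\alpha$, so Theorem~\ref{thm:main} contains the majorization theorem of~\cite{ado}.
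Controlling the commutator through off-diagonal blocks is an idea from that paper.
There the blocks must be compared with the eigenvalues of the inputs, whereas here the crude estimate $\|B_j\|_2^2\leq1-r_j$ suffices.
With three inputs the new obstacle is the set of cubic terms in \eqref{eq:output}.
After Proposition~\ref{prop:support}, these appear all together only when $|A|=3$, and in that case unitarity alone gives the required bound.

\section{Applying the spectral bound}
\label{sec:apps}

\subsection{Ozols's operation}

For $q\in\mathbb C^3$, let $U_q$ be the operator \eqref{eq:U} with $\alpha=q$ and $\beta=\bar q$:
\begin{align}
\label{eq:Uq}
U_q=\sum_k\big(\Re q_k\,\id+i\Im q_k\,S_{23}\big)C_k\,.
\end{align}
Then $\mu_{jk}=\Re(q_j\bar q_k)$ and $\nu_{jk}=i\Im(q_j\bar q_k)$.
The conditions \eqref{eq:unitary} reduce to
\begin{align}
\label{eq:q}
\sum_k|q_k|^2=\Big|\sum_kq_k\Big|=1\,,
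\end{align}
and the output \eqref{eq:output} reduces to \eqref{eq:ozols}.
A common phase of the $q_k$ does not affect the output, so one may normalize $\sum_kq_k=1$ as in~\cite{ozols}.

\begin{corollary}
\label{cor:ozols}
For any $d\geq2$, any $q$ satisfying \eqref{eq:q}, and any states $\rho_1,\rho_2,\rho_3$, the state \eqref{eq:ozols} obeys
\begin{align}
\lambda(\omega)\prec\sum_k|q_k|^2\lambda(\rho_k)\,.
\end{align}
In particular, the conjectured inequality \eqref{eq:conj} holds for every symmetric concave $f$.
\end{corollary}
\begin{proof}
The unitary $U_q$ satisfies (a) with $w_k=|q_k|^2$, which settles $d\geq3$.
For $d=2$, embed $\mathbb C^2$ in $\mathbb C^3$; this only appends a zero eigenvalue to each of the four states.
Inequality \eqref{eq:conj} then follows from \eqref{eq:epi}.
\end{proof}

Besides the von Neumann entropy, this covers the R\'enyi entropies of order less than one.
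It also covers the entropy power and the entropy photon number in the parameter ranges where~\cite{ado} shows them to be concave.

For nested partial swaps, \eqref{eq:amp} shows that $\Re(q_j\bar q_k)=0$ for the pair of inputs that is combined first.
A simple case outside this class is $q=(\frac23,\frac23,-\frac13)$, whose output has no commutator terms and contains all six cubic terms.
Theorem~\ref{thm:main} also applies to unitaries that are not of the form \eqref{eq:Uq}.
For instance, every unitary combination $\sum_k\alpha_kC_k$ of the cyclic shifts with complex coefficients has $\beta=\alpha$, and so satisfies (a).

\subsection{Exchange dynamics}

In a nested operation, a qudit is discarded after each gate.
We can instead let the three qudits interact repeatedly, so that later gates act on correlated systems and the two-input inequality cannot be iterated.

\begin{corollary}
\label{cor:circuits}
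Let $U$ be any finite product of partial swaps among three qudits, or the evolution generated by a Hamiltonian $\sum_{j<k}J_{jk}(t)S_{jk}$ with real, piecewise continuous couplings.
Let $\omega_j$ be the $j$th marginal of $U(\rho_1\otimes\rho_2\otimes\rho_3)U^\dagger$. Then
\begin{align}
\label{eq:all}
\lambda(\omega_j)\prec\sum_k\big|\bra{e_j}U\ket{e_k}\big|^2\,\lambda(\rho_k)\qquad\text{for }j=1,2,3\,.
\end{align}
\end{corollary}
\begin{proof}
By embedding we may assume $d\geq3$.
The operators \eqref{eq:Uq} with arbitrary $q\in\mathbb C^3$ are exactly the real linear combinations of the even permutations and $i$ times the odd permutations.
They form a finite-dimensional real algebra containing $\id$, each $iS_{jk}$, and each $C_j$.
This algebra therefore contains $U$, and also $C_jU$.
Hence $C_jU=U_q$ for some $q$, which satisfies \eqref{eq:q} by Lemma~\ref{lem:formula}.
By \eqref{eq:amp} we have $q_k=\bra{e_j}U\ket{e_k}$.
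The output of $C_jU$ is $\omega_j$, so Corollary~\ref{cor:ozols} applies.
\end{proof}

In particular, no sequence of exchange interactions among three initially independent qudits can leave one of them with less entropy than the least entropic input.

\subsection{Qubits}
\label{sec:qubits}

For qubits no condition on the coefficients is needed.

\begin{corollary}
\label{cor:qubits}
Every invariant unitary $U$ on three qubits satisfies \eqref{eq:all}.
\end{corollary}
\begin{proof}
Since $C_jU$ is also invariant, it suffices to treat $j=1$.
Set $q_k=\bra{e_1}U\ket{e_k}$.
By invariance, $U$ preserves the span of the $\ket{e_k}$, so $\sum_k|q_k|^2=1$.
It also acts as a phase on the symmetric subspace, which contains $\sum_k\ket{e_k}$, so $|\sum_kq_k|=1$.
Thus $U_q$ is unitary, and $U_q^\dagger\ket{e_1}=\sum_k\bar q_k\ket{e_k}=U^\dagger\ket{e_1}$.

It follows that the invariant unitary $W=UU_q^\dagger$ fixes $\ket{e_1}$, and hence its whole orbit under collective rotations.
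The range of $\Pi_+$ is the direct sum of a spin-$\frac32$ and a spin-$\frac12$ representation.
The vector $\ket{e_1}$ lies in this range and has a nonzero component in each summand, so its orbit spans the range.
The range of $\Pi_-$ is irreducible, and by Schur's lemma $W=\Pi_++e^{i\varphi}\Pi_-$ for some real $\varphi$.
This acts only on the discarded qubits, so $\Phi_U=\Phi_{U_q}$.
Corollary~\ref{cor:ozols} completes the proof.
\end{proof}

\section{More than three inputs}
\label{sec:more}

Suppose that independent states are placed at the leaves of a tree.
Each internal node combines its two or three incoming states, by a partial swap or by a unitary satisfying (a), and passes on one output.
Iterating \eqref{eq:maj} shows that the state at the root obeys $\lambda(\omega)\prec\sum_kw_k\lambda(\rho_k)$, where $w_k$ is the product of the weights along the path from leaf $k$.
General invariant unitaries behave differently, however.
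First, Corollary~\ref{cor:qubits} does not extend to four inputs.

\begin{prop}
\label{prop:four}
There are an invariant unitary on four qubits and four input states of equal entropy such that the output has strictly smaller entropy.
\end{prop}
\begin{proof}
Let $F=S_{13}S_{24}$, $G=S_{14}S_{23}$, and $K=FG=S_{12}S_{34}$, which are commuting involutions.
For real $c,s$ with $c^2+s^2=1$, put
\begin{align}
U=(c\id+isF)(c\id+isG)=c^2\id+ics(F+G)-s^2K\,.
\end{align}
Take $\rho_k=\frac12(\id+z_kZ)$, where $Z$ is the Pauli matrix, and write $Z_k$ for $Z$ acting on qubit $k$.
By invariance the output is $\frac12(\id+zZ)$, and
\begin{align}
z=\sum_k\kappa_kz_k+O\big(\max_kz_k^2\big)\,,\qquad\kappa_k=\tfrac1{16}\tr[Z_1UZ_kU^\dagger]\,.
\end{align}
Equation~\eqref{eq:fixed} implies $\sum_k\kappa_k=1$.

For $g,h\in\{\id,F,G,K\}$ we have $\tr[Z_1gZ_2h]=\tr[hg\,Z_{g(1)}Z_2]$.
If $g=h$, this is 16 for $g=K$ and zero otherwise.
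If $g\neq h$, it is 4 when $g(1)$ and 2 lie in the same cycle of $hg$, and zero otherwise.
The former happens exactly when one of $g,h$ equals $K$.
Adding up the terms gives
\begin{align}
\kappa_2=s^4+\tfrac14\cdot2\Re\big[-s^2(c^2-2ics)\big]=s^4-\tfrac12c^2s^2\,,
\end{align}
which is $-\frac1{32}$ for $s=\frac12$.
Choosing $(z_1,z_2,z_3,z_4)=(\varepsilon,-\varepsilon,\varepsilon,\varepsilon)$ now yields $z=\frac{17}{16}\varepsilon+O(\varepsilon^2)$.
For small $\varepsilon>0$ this exceeds $\varepsilon$, which proves the claim.
\end{proof}

Second, with five inputs it is no longer enough to examine commuting states.

\begin{prop}
\label{prop:five}
There is an invariant unitary on five qubits that outputs $\frac12(\rho_1+\rho_2)$ whenever the inputs commute, but for which $H(\omega)\geq\frac12H(\rho_1)+\frac12H(\rho_2)$ fails in general.
\end{prop}
\begin{proof}
Let $C$ be a cyclic shift of the last three qubits.
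The Hermitian operator $J=i(C-C^\dagger)$ has norm $\sqrt3$ and commutes with $S_{12}$, so
\begin{align}
U=\sqrt{\tfrac12\id-\tfrac14J}+i\sqrt{\tfrac12\id+\tfrac14J}\;S_{12}
\end{align}
is an invariant unitary.
If $\rho_1$ and $\rho_2$ commute, its output is $(\frac12-\frac\chi4)\rho_1+(\frac12+\frac\chi4)\rho_2$, where $\chi=\tr[J(\rho_3\otimes\rho_4\otimes\rho_5)]$.
We have $|\chi|=2|\Im\tr[\rho_3\rho_4\rho_5]|$, which vanishes for commuting inputs.
For the $+1$ eigenstates of the three Pauli matrices, on the other hand, $\tr[\rho_3\rho_4\rho_5]=\frac14(1+i)$, so $\chi\neq0$.
Take these as the last three inputs, along with $\rho_2=\operatorname{diag}(\frac23,\frac13)$ and $\rho_1=\rho_2+\varepsilon Z$.
The two sides of the inequality agree at $\varepsilon=0$ but have different derivatives there.
It therefore fails for small $\varepsilon$ of a suitable sign.
\end{proof}

\section{Discussion}

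We have proved Ozols's conjecture and classified the invariant unitaries on three qudits that obey an entropy power inequality.
For these operations the behaviour on commuting inputs decides everything.
If they mix such inputs with fixed weights, then noncommuting inputs with the same spectra can only give an output more mixed than that of the aligned ones.
Proposition~\ref{prop:support} uses nothing about the operation beyond its being affine in each input, so it may yield majorization bounds for other channels with several inputs.

Two questions remain.
The first is to classify the invariant unitaries on more than three qudits that satisfy \eqref{eq:maj}.
The support condition \eqref{eq:support} is sufficient, while Proposition~\ref{prop:five} shows that condition (c) is not.
The second is the conditional inequality, in which each input is correlated with its own quantum memory, raised in~\cite{ado} and studied for measured memories in~\cite{jlj}.
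Our argument does not apply there: the projector in \eqref{eq:fan} then acts jointly on the output and the memories, and the inputs can no longer be split independently.

\end{document}
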